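\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Discrete energy-momentum conservation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M.~Skopenkov's integral energy-momentum conservation theorem in discrete field theory, for all dimensions, all components, and all partially symmetric conserved tensors. We view the grid as a cylinder. The formula for the boundary of a prism then gives an energy balance for each face of the base, and the theorem is a sum of these balances. The same summation proves the discrete Noether theorem. The argument also applies to a cylinder over a simplicial or cubical complex.
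\end{abstract}

\section{Introduction}

This note concerns the exact conservation laws of the \emph{discrete field theory} of M.~Skopenkov~\cite{S}. The summit of that theory is the integral conservation of energy and momentum \cite[Theorems~1.5.2 and~2.2.9]{S}. Its original proof passes to a finer grid and checks a Stokes formula there, case by case. We show that the refinement and the check can both be avoided. The note contains:
\begin{itemize}
\item a short proof of this theorem in full generality (Theorem~\ref{th-main} and Corollary~\ref{cor-free});
\item the discrete Noether theorem, obtained from the same lemma (Theorems~\ref{th-basic} and~\ref{th-covar});
\item an energy conservation law for spaces other than a grid (Theorem~\ref{th-cylinder}).
\end{itemize}

\subsection{Quick start}\label{ssec-quick}

The mechanism is already visible in a classical example. Take a square grid in the plane. Let an electric field $E_t$ be given on edges at odd moments $t$, and a magnetic field $B_s$ on squares at even moments $s$. For a side $a$ of a square $b$, let $[b:a]$ be $+1$ if $a$ goes counterclockwise around $b$, and $-1$ otherwise. Maxwell's evolution equations read
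$$
E_{s+1}(a)-E_{s-1}(a)=\sum_{b\supset a}[b:a]B_s(b),\qquad
B_{t+1}(b)-B_{t-1}(b)=-\sum_{a\subset b}[b:a]E_t(a).
$$
At the moment $s$, assign the energy $\frac12E_{s+1}(a)E_{s-1}(a)$ to an edge $a$ and the energy $\frac12B_s(b)^2$ to a square $b$. Put $S(b,a)=\frac12(B_{t-1}(b)+B_{t+1}(b))E_t(a)$. Between the moments $t-1$ and $t+1$,
$$
\text{the edge $a$ gains }\sum_{b\supset a}[b:a]S(b,a),\qquad
\text{the square $b$ loses }\sum_{a\subset b}[b:a]S(b,a).
$$
So energy is merely handed from squares to their sides. We shall see that every conserved partially symmetric tensor behaves in this way, along every axis.

\subsection{Background}

In the 1920s R.~Courant, K.~Friedrichs, and H.~Lewy~\cite{CFL} derived energy identities for difference equations by multiplying them by a centered difference. In the 1990s W.~Chew~\cite{Chew} and J.~De~Moerloose--D.~De~Zutter~\cite{DD} obtained Poynting theorems for K.~Yee's scheme~\cite{Yee}. The computation in \S\ref{ssec-quick} is this classical energy method, and our proof is modeled on it.

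The topological tools are classical too. The cancellation in our Lemma~\ref{l-parts} is the one behind H.~Hopf's trace formula; see \cite[\S2.C]{Hatcher}. For a product of two fields, the lemma is a case of the formula for the boundary of a cap product; see H.~Whitney~\cite{Whitney}. R.~Forman~\cite{Forman} used functions on pairs of incident faces as discrete differential forms.

In 2017 Skopenkov~\cite{S} introduced the tensors and the flux considered below and proved their conservation; see that paper for the history of discrete Noether theorems. His proof \cite[\S4.2]{S} defines a second flux, by a formula with five branches, on the grid with half the step. The two fluxes are compared. Then a Stokes formula for the second one is checked in three cases for one parity of a coordinate, the other parity being analogous. We add up the same conservation equations as he does, and the grouping of faces by their maximal vertices is also his. What we change is the evaluation of the sum.

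Also in 2017, J.~Xiao et al.~\cite{Xiao} found local energy and momentum conservation laws for lattice electrodynamics, and in 2025 S.~Totorica~\cite{Totorica} treated schemes of higher order. These works deal with specific fields and do not give the theorem on general tensors, for which we know of no earlier proof besides the one in~\cite{S}.

\subsection{Main idea}

To prove that the $k$-th component is conserved, we proceed as follows.
\begin{enumerate}
\item Call the $k$-th axis \emph{time}, and orient each face parallel to it with time first.
\item Insert the boundary of a prism into the conservation equation. This gives an energy balance for each face of space, as in \S\ref{ssec-quick}.
\item Add the balances of the faces with a common maximal vertex.
\end{enumerate}
The saving comes from never writing the boundary operator of space in coordinates. All spatial directions and faces of all dimensions are handled by one identity. The signs in the definition of the flux enter only at the end, where they turn out to be incidence numbers in the new orientation.

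\subsection{Statements}\label{ssec-statements}

The notions in \S\S\ref{ssec-statements}--\ref{ssec-summit} are those of \cite[\S\S1.4--1.5]{S}, written in terms of incidence numbers.

\begin{definition}\label{def-grid}
The \emph{grid} $I^d_N$ is the cube $[0,N]^d$ divided into unit cubes, with all their faces. For $0\le l<d$ let $\e_l$ be \emph{half} the unit vector of the $x_l$-axis. A face is named by its center, so that $f\pm\e_l$ is the face with the shifted center. Vertices count as orthogonal to each $\e_l$. They are ordered lexicographically, $\max f$ is the greatest vertex of $f$, and $uv$ always denotes an edge with $u<v$.

A face $f$ is oriented by the vectors $\e_m\parallel f$ in increasing order of $m$. Let $n_l(f)$ be the number of these vectors with $m<l$. The \emph{incidence numbers} are given by the rule ``outer normal first'':
\begin{equation}\label{eq-incidence}
[b:b\pm\e_l]=\pm(-1)^{n_l(b)}\qquad\text{for }b\parallel\e_l,
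\end{equation}
and $[b:a]=0$ for all other pairs. A \emph{$p$-dimensional field} is a real function on $p$-dimensional faces, extended by zero to the other faces. We identify a face with its indicator function. The \emph{boundary} and \emph{coboundary} are the linear operators
$$
\partial b=\sum_a[b:a]\,a,\qquad \delta a=\sum_b[b:a]\,b.
$$
As usual, $\partial\partial=0$ and $\delta\delta=0$. A \emph{current} is a $1$-dimensional field $j$; it is \emph{conserved} if $\partial j=0$.
\end{definition}

\begin{definition}\label{def-tensor}
A \emph{tensor} (of type $(1,1)$) is a real function $T(a,b)$ on pairs of faces of equal dimension. All functions on pairs of faces are extended bilinearly to pairs of fields. For $\dim b=\dim a+1$ put
\begin{equation}\label{eq-dT}
\partial T(a,b)=T(\delta a,b)+T(a,\partial b).
\end{equation}
The tensor is \emph{conserved} if $\partial T=0$. It is \emph{partially symmetric} if $T(a,b)=T(b,a)$ whenever $b$ is a translate of $a$. The \emph{cross product} of fields is $[\psi\times\chi](a,b)=\psi(a)\chi(b)$.
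\end{definition}

Formula~\eqref{eq-dT} is equivalent to the rule $\partial(\psi\times\chi)=\partial\psi\times\chi+\psi\times\delta\chi$ used in~\cite{S}. Conserved currents and tensors come from Lagrangians.

\begin{definition}\label{def-Lagrangian}
A \emph{local Lagrangian} assigns to a $p$-dimensional field $\phi$ and a vertex $v$ a number $\mathcal L[\phi](v)$, which is a $C^1$ function $L_v$ of the values $\phi(a)$ and $\delta\phi(b)$ with $\max a=\max b=v$. The partial derivatives of $L_v$ in these arguments, evaluated at $\phi$, are denoted by $Q(a)$ and $P(b)$ respectively. Thus $Q=\partial\mathcal L/\partial\phi$ and $P=\partial\mathcal L/\partial(\delta\phi)$ are fields of dimensions $p$ and $p+1$.

For a $p$-dimensional field $\Delta$ put $\mathcal L'_\Delta=\frac{d}{d\tau}\mathcal L[\phi+\tau\Delta]\big|_{\tau=0}$. The field $\phi$ is an \emph{extremal} if $\sum_v\mathcal L'_\Delta(v)=0$ for all $\Delta$. The \emph{cap product} is the current
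$$
[P\frown\Delta](uv)=(-1)^{p+1}\sum_{\max a=u,\ \max b=v}[b:a]\,P(b)\Delta(a).
$$
(Its overall sign affects none of the statements.)
\end{definition}

\begin{theorem}[Differential conservation laws; {\cite[Theorems~1.4.5, 1.4.7, 1.4.9]{S}}]\label{th-basic}
A field $\phi$ is an extremal of a local Lagrangian if and only if $\partial P+Q=0$. For each extremal $\phi$,
\begin{itemize}
\item[\rm(a)] the current $P\frown\Delta$ is conserved if and only if $\mathcal L'_\Delta=0$ (the Noether theorem);
\item[\rm(b)] the energy-momentum tensor $T[\phi]=P\times\delta\phi+Q\times\phi$ is conserved.
\end{itemize}
\end{theorem}

\subsection{Summit}\label{ssec-summit}

The main theorem turns the equation $\partial T=0$ on pairs of faces into a conservation law on the grid.

\begin{definition}\label{def-flux}
Let $h\perp\e_l$ be a $(d-1)$-dimensional face not contained in the boundary of the grid. The $k$-th component of the \emph{flux} of $T$ across $h$ is
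\begin{align}
\langle T,h\rangle_k&=\frac{(-1)^k}{2}\sum_{f}\bigl[T(f+\e_k,f-\e_k)-T(f,f)\bigr]&&\text{if }l=k,\label{eq-flux1}\\
\langle T,h\rangle_k&=\frac{(-1)^l}{2}\sum_{f\parallel\e_k}(-1)^{r(f)}\bigl[T(f+\e_l-\e_k,f)+T(f+\e_l+\e_k,f)\bigr]&&\text{if }l\ne k.\label{eq-flux2}
\end{align}
In both sums $f\subset h$ and $\max f=\max h$. Here $r(f)$ counts the vectors $\e_m\parallel f$ with $m$ strictly between $k$ and $l$; in the notation of~\cite{S}, it equals $\dim\mathrm{Pr}(f,k,l)-1$. For a $d$-dimensional face $g$ put $\langle T,\partial g\rangle_k=\sum_h[g:h]\langle T,h\rangle_k$.
\end{definition}

\begin{theorem}[Integral energy-momentum conservation; {\cite[Theorem~1.5.2]{S}}]\label{th-main}
Let $T$ be a partially symmetric tensor, and let $g$ be a $d$-dimensional face that does not meet the boundary of the grid. If $T$ is conserved, or merely $\partial T(a,b)=0$ for $a\subset b\subset g$, then $\langle T,\partial g\rangle_k=0$ for all $0\le k<d$.
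\end{theorem}

\subsection{Limitations}

The simplification concerns Theorem~\ref{th-main}. Theorem~\ref{th-basic} already has a short proof in~\cite{S}, and ours differs only in using Lemma~\ref{l-parts} instead of a quoted identity for the cap product. We do not revisit the results of~\cite{S} on approximation, the Yang--Mills equation, or non-Abelian charge.

\subsection{Overview}

In \S\ref{sec-examples} we state the law for free fields, and in \S\ref{sec-general} the versions for connections and complexes. All proofs are in \S\ref{sec-proofs}; they use no result of~\cite{S}. The proof of the main theorem consists of Lemma~\ref{l-parts} and \S\ref{ssec-proof-summit}.

\section{Examples}\label{sec-examples}

\subsection{Free fields}

Let $\#$ multiply the value of a field at a face $b$ by $(-1)^{\dim b-1}$ if $b\parallel\e_0$, and by $(-1)^{\dim b}$ otherwise. A \emph{free field} of mass $m\ge0$, of any dimension $p$, has the Lagrangian
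$$
\mathcal L[\phi](v)=-\frac12\sum_{\max b=v}[\#\delta\phi](b)\,\delta\phi(b)-\frac{m^2}{2}\sum_{\max a=v}\phi(a)^2 .
$$
Here $P=-\#\delta\phi$ and $Q=-m^2\phi$, so that $T[\phi]=-\#\delta\phi\times\delta\phi-m^2\phi\times\phi$.

\begin{corollary}[{\cite[Theorem~2.2.9]{S}}]\label{cor-free}
Suppose that $\partial\#\delta\phi+m^2\phi=0$ on all faces not contained in the boundary of the grid. Then $\langle T[\phi],\partial g\rangle_k=0$ for all $k$ and all $d$-dimensional faces $g$ that do not meet the boundary.
\end{corollary}

For $p=1$, $m=0$, $k=0$ this is the Poynting theorem of lattice electrodynamics.

\section{Generalizations}\label{sec-general}

\subsection{General connections}

Fix a unitary $n\times n$ matrix $U(uv)$ for each edge $uv$. If $[b:a]\ne0$, then $\max a$ and $\max b$ coincide or span an edge. Let $U_{ab}$ be the identity matrix in the first case and the value of $U$ on that edge in the second. Let $\phi$ and $\Delta$ take values in rows $\mathbb C^{1\times n}$. In Definition~\ref{def-Lagrangian}, replace $\delta\phi$ by the \emph{covariant coboundary}
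$$
[D\phi](b)=\sum_a[b:a]\,\phi(a)U_{ab}.
$$
The derivatives $Q(a)$ and $P(b)$ are now columns; a column $Z$ stands for the differential $z\mapsto\mathrm{Re}(zZ)$. The cap product $P\frown\Delta$ is then matrix-valued.

\begin{theorem}[Covariant Noether theorem; {\cite[Theorem~3.1.8]{S}}]\label{th-covar}
For an extremal $\phi$, the current $uv\mapsto\mathrm{Re}\,\mathrm{Tr}\bigl([P\frown\Delta](uv)\,U(uv)\bigr)$ is conserved if and only if $\mathcal L'_\Delta=0$.
\end{theorem}

\subsection{Simplicial and cubical complexes}\label{ssec-complexes}

Let $X$ be a finite simplicial or cubical complex with ordered vertices and oriented faces, each edge pointing to its greater end. As in~\cite{S}, assume that the least and the greatest vertex of each square are opposite. Theorems~\ref{th-basic} and~\ref{th-covar} hold on $X$ as well.

\begin{definition}\label{def-cylinder}
The faces of the \emph{cylinder} $I^1_N\times X$ are denoted by $a_s$, where $a$ is a face of $X$ and $0\le s\le2N$. For even $s$, the face $a_s$ is the copy $\{s/2\}\times a$ of $a$. For odd $t$, the face $a_t$ is the prism $[\frac{t-1}2,\frac{t+1}2]\times a$, oriented with the direction of the segment first. The notation $a\mapsto a_s$ is extended by linearity. For a tensor $T$ on the cylinder, define the \emph{energy} and the \emph{transfer} by
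\begin{equation}\label{eq-WS}
W_s(a)=\tfrac12\bigl[T(a_{s+1},a_{s-1})-T(a_s,a_s)\bigr],\qquad
S_t(b,a)=\tfrac12\,T(b_{t-1}+b_{t+1},a_t),
\end{equation}
where $0<s<2N$ is even, $t$ is odd, and $\dim b=\dim a+1$. With any function $S(b,a)$ on such pairs of faces, associate the current on $X$ given by
\begin{equation}\label{eq-j}
j_S(uv)=-\sum_{\max a=u,\ \max b=v}[b:a]\,S(b,a).
\end{equation}
\end{definition}

\begin{theorem}[Energy conservation on a cylinder]\label{th-cylinder}
Let $T$ be a conserved tensor on $I^1_N\times X$ with $T(a_s,a_{s+2})=T(a_{s+2},a_s)$ for all $a$ and all $0\le s\le2N-2$. Then for each vertex $v$ of $X$ and each odd $t$ with $3\le t\le2N-3$,
\begin{equation}\label{eq-law}
\sum_{\max a=v}\bigl[W_{t+1}(a)-W_{t-1}(a)\bigr]=[\partial j_{S_t}](v).
\end{equation}
\end{theorem}

\section{Proofs}\label{sec-proofs}

\subsection{Basic results}

\begin{lemma}[Summation by parts]\label{l-parts}
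For each function $S(b,a)$ on pairs of faces of a grid with $\dim b=\dim a+1$, current~\eqref{eq-j} satisfies
$$
[\partial j_S](v)=\sum_{\max a=v}\bigl[S(\delta a,a)-S(a,\partial a)\bigr].
$$
\end{lemma}

\begin{proof}
The right side is the sum of $[b:a]S(b,a)$ over the pairs with $\max a=v$, minus the same sum over the pairs with $\max b=v$. Pairs with $\max a=\max b$ cancel. For any other pair with $[b:a]\ne0$, there is an edge from $\max a$ to $\max b$. So we are left with the sum of $j_S$ over the edges ending at $v$, minus its sum over the edges starting at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-basic}]
Put $R=\partial P+Q$ and $S(b,a)=P(b)\Delta(a)$. Then $j_S=(-1)^pP\frown\Delta$, $S(\delta a,a)=\partial P(a)\Delta(a)$, and $S(b,\partial b)=P(b)\,\delta\Delta(b)$. The chain rule and Lemma~\ref{l-parts} give
\begin{equation}\label{eq-variation}
\mathcal L'_\Delta(v)=\sum_{\max a=v}Q(a)\Delta(a)+\sum_{\max b=v}S(b,\partial b)
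=\sum_{\max a=v}R(a)\Delta(a)-[\partial j_S](v).
\end{equation}
The last term disappears after summation over $v$, so $\phi$ is an extremal exactly when $R=0$. Now (a) follows from~\eqref{eq-variation}. Assertion (b) follows from the identity
\begin{equation}\label{eq-dT-phi}
\partial T[\phi]=\partial P\times\delta\phi+\partial Q\times\phi+Q\times\delta\phi=R\times\delta\phi+\partial R\times\phi,
\end{equation}
which holds for every field $\phi$ because $\delta\delta=0$ and $\partial\partial=0$.
\end{proof}

\subsection{Summit}\label{ssec-proof-summit}

\begin{proof}[Proof of Theorem~\ref{th-main}]
View the grid as the cylinder over its subgrid $X=\{x_k=0\}$, and use the notation of Definition~\ref{def-cylinder}. Thus $a_s$ is the face $a+s\e_k$ for even $s$, and $a_t$ is the face $a+t\e_k$ taken with the sign $(-1)^{n_k(a)}$ for odd $t$. This sign does not depend on $t$, so partial symmetry gives $T(a_s,a_{s+2})=T(a_{s+2},a_s)$ for both parities of $s$. Write $\max g=v+(t+1)\e_k$, where $v$ is a vertex of $X$ and $t$ is odd, $3\le t\le2N-3$. Put $S=S_t$.

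\smallskip
\emph{The balance.} The boundary of a prism is its top, minus its bottom, minus the prism over the boundary of its base. This formula and its transpose read
\begin{equation}\label{eq-prism}
\partial a_t=a_{t+1}-a_{t-1}-(\partial a)_t,\qquad
\delta a_s=a_{s-1}-a_{s+1}+(\delta a)_s\quad(s=t\pm1).
\end{equation}
Let $a$ be a face of $X$ with $\max a=v$, so that $a_t\subset g$. By~\eqref{eq-dT} and~\eqref{eq-prism},
\begin{align*}
0&=\partial T(a_{t-1}+a_{t+1},a_t)\\
&=T(a_{t-2}-a_{t+2},a_t)+T(a_{t-1}+a_{t+1},a_{t+1}-a_{t-1})+2S(\delta a,a)-2S(a,\partial a).
\end{align*}
By partial symmetry, the first two terms add up to $2W_{t-1}(a)-2W_{t+1}(a)$. Hence
$$
W_{t+1}(a)-W_{t-1}(a)=S(\delta a,a)-S(a,\partial a).
$$
Summing over $a$ and applying Lemma~\ref{l-parts} on $X$, we get~\eqref{eq-law}.

\smallskip
\emph{The flux.} It remains to recognize the terms of~\eqref{eq-law}. For $h=g\pm\e_k$, the faces in~\eqref{eq-flux1} are $f=a_{t\pm1}$ with $\max a=v$. Therefore
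$$
(-1)^k\langle T,g\pm\e_k\rangle_k=\sum_{\max a=v}W_{t\pm1}(a).
$$
For $h=g\pm\e_l$ with $l\ne k$, let $u$ be the starting vertex of the edge $v\pm\e_l$. The faces in~\eqref{eq-flux2} are $f=a+t\e_k$ with $\max a=u$ and $a\perp\e_l$. The same faces $a$, with $b=a+\e_l$, index sum~\eqref{eq-j} for this edge. Since $r(f)=|n_l(a)-n_k(a)|$ and $f=(-1)^{n_k(a)}a_t$, the corresponding terms agree:
$$
\tfrac12(-1)^{r(f)}\,T(b_{t-1}+b_{t+1},f)=(-1)^{n_l(a)}S(b,a)=-[b:a]\,S(b,a).
$$
Therefore $(-1)^l\langle T,g\pm\e_l\rangle_k=j_S(v\pm\e_l)$. As $[g:g\pm\e_l]=\pm(-1)^l$ for every $l$, we obtain
$$
\langle T,\partial g\rangle_k=\sum_{\max a=v}\bigl[W_{t+1}(a)-W_{t-1}(a)\bigr]+\sum_{l\ne k}\bigl[j_S(v+\e_l)-j_S(v-\e_l)\bigr].
$$
The second sum is $-[\partial j_S](v)$, so the right side vanishes by~\eqref{eq-law}.
\end{proof}

\begin{remark}
If $T$ is partially symmetric but not conserved, the same lines give the Stokes formula $\langle T,\partial g\rangle_k=-\frac12\sum_{\max a=v}\partial T(a_{t-1}+a_{t+1},a_t)$; cf.~\cite[Proposition~4.2.4]{S}.
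\end{remark}

\subsection{Generalizations}

\begin{proof}[Proof of Theorem~\ref{th-covar}]
Put $S(b,a)=\mathrm{Re}[\Delta(a)U_{ab}P(b)]$ when $[b:a]\ne0$, and $S(b,a)=0$ otherwise. The current in the theorem is $(-1)^pj_S$, and $S(b,\partial b)=\mathrm{Re}[D\Delta(b)P(b)]$. The chain rule and Lemma~\ref{l-parts} give
$$
\mathcal L'_\Delta(v)=\sum_{\max a=v}\mathrm{Re}[\Delta(a)R(a)]-[\partial j_S](v),
\quad\text{where }R(a)=Q(a)+\sum_b[b:a]\,U_{ab}P(b).
$$
Summation over $v$ for arbitrary $\Delta$ shows that $R=0$ for an extremal. Thus $\mathcal L'_\Delta=-\partial j_S$.
\end{proof}

\begin{proof}[Proof of the results of \S\ref{ssec-complexes}]
Lemma~\ref{l-parts} uses one property of the grid: if $[b:a]\ne0$, then $\max a$ and $\max b$ coincide or span an edge. In a simplex this is clear. In a cube of $X$, the assumption on squares makes parallel edges point the same way, so the property holds as it does on the grid. Hence the lemma and the proofs of Theorems~\ref{th-basic} and~\ref{th-covar} apply to $X$. Formulae~\eqref{eq-prism} hold in any cylinder, so the paragraph ``The balance'' in \S\ref{ssec-proof-summit} proves Theorem~\ref{th-cylinder}.
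\end{proof}

\subsection{Proofs of examples}

\begin{proof}[Proof of Corollary~\ref{cor-free}]
The sign introduced by $\#$ is the same for all translates of a face, so $T[\phi]$ is partially symmetric. If $a\subset g$, then no face containing $a$ lies in the boundary of the grid. Hence $R=-\partial\#\delta\phi-m^2\phi$ satisfies $R(a)=\partial R(a)=0$. By~\eqref{eq-dT-phi} we get $\partial T[\phi](a,b)=0$, and Theorem~\ref{th-main} applies.
\end{proof}

\section{Open problems}

Both questions below go back to \cite[\S5]{S}.
\begin{itemize}
\item Theorem~\ref{th-cylinder} gives integral energy conservation when spacetime is a cylinder. What replaces the prisms when the complex representing space changes with time?
\item Lemma~\ref{l-parts} accommodates a connection. Is there a gauge invariant version of~\eqref{eq-WS} that satisfies an exact balance?
\end{itemize}

\begin{thebibliography}{99}

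\bibitem{Chew} W.~C.~Chew, Electromagnetic theory on a lattice, J. Appl. Phys. 75 (1994), 4843--4850.

\bibitem{CFL} R.~Courant, K.~Friedrichs, H.~Lewy, \"Uber die partiellen Differenzengleichungen der mathematischen Physik, Math. Ann. 100 (1928), 32--74.

\bibitem{DD} J.~De~Moerloose, D.~De~Zutter, Poynting's theorem for the finite-difference--time-domain method, Microwave Opt. Technol. Lett. 8:5 (1995), 257--260.

\bibitem{Forman} R.~Forman, Combinatorial Novikov--Morse theory, Internat. J. Math. 13 (2002), 333--368.

\bibitem{Hatcher} A.~Hatcher, Algebraic topology, Cambridge Univ. Press, 2002.

\bibitem{S} M.~Skopenkov, Discrete field theory: symmetries and conservation laws, Math. Phys. Anal. Geom. 26 (2023), doi:10.1007/s11040-023-09459-4; arXiv:1709.04788. Numbering follows the latest arXiv version.

\bibitem{Totorica} S.~R.~Totorica, Symmetries and conservation laws in discrete spacetime, arXiv:2506.02119 (2025).

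\bibitem{Whitney} H.~Whitney, On products in a complex, Ann. of Math. 39 (1938), 397--432.

\bibitem{Xiao} J.~Xiao, H.~Qin, Y.~Shi, J.~Liu, R.~Zhang, A lattice Maxwell system with discrete space-time symmetry and local energy-momentum conservation, Phys. Lett. A 383 (2019), 808; arXiv:1709.09593.

\bibitem{Yee} K.~S.~Yee, Numerical solution of initial boundary value problems involving Maxwell's equations in isotropic media, IEEE Trans. Antennas Propag. 14 (1966), 302--307.

\end{thebibliography}

\end{document}
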